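\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}

\title[A criterion for quenched large deviations]{A necessary and sufficient condition for quenched large deviations of skew product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the quenched level-2 large deviation principle for measurable skew products with compact fibers, when the reference measure has a common energy function $T$. Liu, Zhou and Zhou proved this principle, with rate $\int T\,d\rho-h_\rho(F)$, under almost-sure fiber specification and upper semicontinuity of fiber entropy. We show that their second hypothesis holds automatically, and we replace the first by a necessary and sufficient condition: after independent noise is adjoined to the base, every invariant measure is almost surely a limit of empirical measures. This condition involves neither entropy nor the reference measure. The principle holds over all ergodic extensions of the base if and only if one orbit can divide its time equally among any finite family of typical orbits. The upper bound for arbitrary closed sets needs only an upper energy function. As an application, we obtain the principle for Lebesgue measure under random affine maps of tori with nonzero Lyapunov exponents, and under finitely supported strongly irreducible random walks on $GL_d(\Z)$.
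\end{abstract}
\maketitle

\section{Introduction}

\subsection{Quenched level--2 large deviations and orbit gluing}
A level--2 large deviation principle gives the exponential cost for an orbit to imitate the statistics of a prescribed measure. We ask exactly when, for a randomly driven system in a typical environment, this cost equals energy minus entropy.

A \emph{base} is a Polish space $\Omega$ with a Borel automorphism $\theta$ and an ergodic invariant probability $\P$. Let $(M,d_M)$ be a compact metric space and let $F:\Omega\to C(M,M)$ be Borel. The maps $F_\omega$ need not be invertible. On $Z=\Omega\times M$ put
\[
\Theta(\omega,x)=(\theta\omega,F_\omega x),\qquad
S_ng=\sum_{j=0}^{n-1}g\circ\Theta^j,\qquad
\E_n(\omega,x)=\frac1n\sum_{j=0}^{n-1}\delta_{\Theta^j(\omega,x)},
\]
and write $F^n_\omega=F_{\theta^{n-1}\omega}\circ\dots\circ F_\omega$. The space $\Pr(Z)$ of probabilities on $Z$ carries the narrow topology. We metrize it by the bounded Lipschitz distance $d_0$, using the maximum metric on products.

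A \emph{reference measure} is a Borel family $\nu=\{\nu_\omega\}$ of probabilities on $M$. The quenched \emph{upper} and \emph{lower bounds} with a function $I$ state that, for all $\omega$ in one set of full measure,
\begin{align*}
\limsup_{n\to\infty}\tfrac1n\log\nu_\omega\{x:\E_n(\omega,x)\in K\}&\le-\inf_KI&&\text{for all closed }K,\\
\liminf_{n\to\infty}\tfrac1n\log\nu_\omega\{x:\E_n(\omega,x)\in G\}&\ge-\inf_GI&&\text{for all open }G.
\end{align*}
If both hold and $I$ is a rate function (nonnegative and lower semicontinuous), we speak of a quenched large deviation principle (LDP).

For deterministic systems, Young \cite{Yo} and Pfister and Sullivan \cite{PS05,PS18} derived such bounds from the masses of Bowen balls. To reach nonergodic measures they used orbit gluing or entropy density of ergodic measures. Quenched results go back to Kifer \cite{Ki}. Liu, Zhou and Zhou \cite{LZZ} recently developed the Bowen ball method for general skew products. Their main result \cite[Theorem 3]{LZZ} assumes a common energy function, almost-sure fiber specification, and upper semicontinuity of fiber entropy. We keep only the first assumption and determine when the conclusion holds.

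\subsection{Setting and main results}
Let $\I$ be the set of $\Theta$-invariant probabilities with marginal $\P$, and let $h_\rho(F)$ be the fiber entropy of $\rho\in\I$. We write $\rho(g)=\int g\,d\rho$ and
\[
B_\omega(x,n,\eps)=\{y:d_M(F^j_\omega x,F^j_\omega y)<\eps\text{ for }0\le j<n\}.
\]
A Borel function $g$ on $Z$ is \emph{dominated} if $|g(\omega,x)|\le b(\omega)$ for some $b\in L^1(\P)$. The dominated functions that are continuous in $x$ form the space $L^1(\Omega,C(M))$.

\begin{definition}
A dominated function $T$ is a \emph{lower energy function} for $\nu$ if, on almost every fiber, it is the decreasing limit of a fixed sequence in $L^1(\Omega,C(M))$ and
\begin{equation}\label{low}
\lim_{\eps\downarrow0}\liminf_{n\to\infty}\inf_{x\in M}\frac1n\bigl(\log\nu_\omega(B_\omega(x,n,\eps))+S_nT(\omega,x)\bigr)\ge0.
\end{equation}
It is an \emph{upper energy function} if, on almost every fiber, it is the increasing limit of such a sequence and
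\begin{equation}\label{up}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\sup_{x\in M}\frac1n\bigl(\log\nu_\omega(B_\omega(x,n,\eps))+S_nT(\omega,x)\bigr)\le0.
\end{equation}
It is a \emph{common energy function} if it is both.
\end{definition}

This includes the energy functions of \cite{LZZ}; here $T$ may be unbounded and may change sign. Put $I_T(\rho)=\rho(T)-h_\rho(F)$ for $\rho\in\I$, and $I_T=+\infty$ elsewhere.

\begin{theorem}\label{T1}
If $T$ is an upper energy function for $\nu$, then the upper bound with $I_T$ holds for all closed sets.
\end{theorem}

An \emph{extension} is a base $\Omega'$ with an equivariant measure-preserving Borel map to $\Omega$. We pull $F$, $\nu$ and $T$ back to it without changing notation. The \emph{noise extensions} are $\Omega_N=\Omega\times\Sigma_N$, $N\ge2$, where $\Sigma_N=\{0,\dots,N-1\}^{\Z}$ carries the shift and the uniform product measure $\beta$. The maps $F_\omega$ do not depend on the noise $u\in\Sigma_N$, but the empirical measures $\E_n(\omega,u,x)$ record it.

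\begin{definition}
A measure $\rho\in\I$ is \emph{realized} if $\min_{x\in M}d_0(\E_n(\omega,x),\rho)\to0$ for almost every $\omega$. The system has the \emph{noisy realization property} if, for every $N$, every invariant probability on $\Omega_N\times M$ with marginal $\P\otimes\beta$ is realized.
\end{definition}

\begin{theorem}\label{T2}
If $T$ is a lower energy function for $\nu$ and the system has the noisy realization property, then the lower bound with $I_T$ holds.
\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{T3}
Let $T$ be a common energy function for $\nu$. Then $\rho\mapsto h_\rho(F)$ is finite and upper semicontinuous on $\I$, and $I_T$ is a rate function with compact sublevel sets and minimum $0$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] the quenched LDP holds with rate function $I_T$;
\item[(b)] the quenched LDP holds with some convex rate function;
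\item[(c)] the system has the noisy realization property.
\end{enumerate}
\end{theorem}

Condition (c) follows from a weak gluing property, which also has an exact meaning for large deviations.

\begin{definition}
A point $y$ is \emph{$(\omega,n,\eps)$-shared} by $x_1,\dots,x_k\in M$ if there are disjoint sets $J_1,\dots,J_k\subset\{0,\dots,n-1\}$ with
\[
\#J_i\ge(1-\eps)n/k,\qquad d_M(F^j_\omega y,F^j_\omega x_i)<\eps\quad(j\in J_i).
\]
The system has the \emph{time-sharing property} if the following holds for every $k$ and every probability $\lambda$ on $\Omega\times M^k$ that has marginal $\P$ and is invariant under the diagonal skew product. For $\lambda$-almost every $(\omega,x_1,\dots,x_k)$ and every $\eps>0$, such a point $y$ exists for all large $n$.
\end{definition}

The sets $J_i$ are not prescribed, and they need not be intervals.

\begin{theorem}\label{T4}
The time-sharing property holds if and only if, over every extension, every invariant measure with the given base marginal is realized. If $T$ is a common energy function, it holds if and only if the quenched LDP with rate function $I_T$ holds over every extension.
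\end{theorem}

Any condition on the law of the sequence $(F_{\theta^j\omega})_{j\in\Z}$, such as almost-sure fiber specification, passes to extensions. Hence time-sharing is the weakest condition of this kind that can replace specification in \cite[Theorem 3]{LZZ}.

\begin{corollary}\label{C}
Assume the equivalent conditions of Theorem \ref{T3}, and let $g\in L^1(\Omega,C(M))$. For almost every $\omega$, the laws of $\frac1nS_ng(\omega,\cdot)$ under $\nu_\omega$ satisfy the LDP with rate function $a\mapsto\inf\{I_T(\rho):\rho\in\I,\ \rho(g)=a\}$.
\end{corollary}

\subsection{Contributions and relation to previous work}
The upper bounds in \cite{LZZ,PS05,PS18} require either a convex set or an upper semicontinuous entropy map. Theorem \ref{T1} requires neither. Its proof uses a fiberwise form of a counting estimate of Pfister and Sullivan \cite{PS07}. Li and Shi \cite{LS} obtained LDPs without semicontinuity for expanding Thurston maps, with a regularized rate function. Theorem \ref{T3} shows that no regularization is needed when a common energy function exists.

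Specification, its weaker variants \cite{GK,PS05,Va}, and entropy density are used to produce exponentially many orbits. Condition (c) asks for one orbit for each typical noise sequence, and the noise then forces the right number of orbits. To our knowledge the equivalence in Theorem \ref{T3} is new even when $\Omega$ is a point. Our proof also gives the lower bound at every ergodic measure, as in \cite{PS05}, so entropy density implies (c) in the setting of Theorem \ref{T3}.

Several tools are borrowed. The coupling in Lemma \ref{coupling} is a stationary form of Rosenblatt's quantile transform \cite{Ro}. Lemma \ref{words} is a conditional Sanov bound in the spirit of Comets \cite{Co}, and the last step of (a)$\Rightarrow$(c) is the blowing-up method of \cite{AGK}. Realization is related to the problem of lifting generic points to joinings \cite{CDS,Do}.

Section \ref{S2} contains applications and counterexamples, and Section \ref{S3} the preliminaries. The two bounds are proved in Sections \ref{S4} and \ref{S5}, and two lemmas on noise in Section \ref{S6}. Section \ref{S7} completes the proofs.

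\section{Gluing conditions and random affine maps of tori}\label{S2}

\subsection{A sufficient condition}
\begin{proposition}\label{glue}
Suppose that for all $0<s<t<1$ and $\eps>0$, almost every $\omega$, and all large $n$, the following holds. For all $x,x'\in M$, some orbit is $\eps$-close to that of $x$ at the times $0\le j\le sn$, and to that of $x'$ at the times $tn\le j<n$, with at most $\eps n$ exceptions. Then the time-sharing property holds.
\end{proposition}

\begin{proof}
Fix $0<\delta<1/k$ and put $y_1=x_1$. Obtain $y_{i+1}$ by joining $y_i$ to $x_{i+1}$, with $s=i/k$, $t=s+\delta$ and accuracy $\delta$. The orbit of $y_k$ is $k\delta$-close to that of $x_i$ at all but $(k+1)\delta n+2$ times in $[(i-1)n/k,in/k)$. Now take $\delta$ small.
\end{proof}

Almost-sure fiber specification implies this hypothesis. So does specification with a random gap, of the kind introduced in \cite{GK}, even if the gap is not integrable. Indeed, the gap is at most some $m$ on a set of positive measure, and almost every base orbit visits that set during $[sn,tn-m]$ for all large $n$.

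\subsection{Random affine maps}
Let $M=\mathbb R^d/\Z^d$ and $F_\omega x=A_\omega x+b_\omega$, where $A_\omega$ is a nonsingular integer matrix and $\log\|A_\omega\|\in L^1(\P)$. Since $\|A_\omega^{-1}\|\le\|A_\omega\|^{d-1}$, the two-sided Oseledets theorem applies. Let $\chi_1\ge\dots\ge\chi_d$ be the exponents, put $\Lambda=\sum_i\chi_i^+$, and let $\nu_\omega$ be Lebesgue measure. We speak of a \emph{random walk on $\Gamma$} when the matrices $A_{\theta^j\omega}$ are i.i.d., with a finite support that generates the group $\Gamma$.

\begin{theorem}\label{T5}
The constant $\Lambda$ is a common energy function. The time-sharing property, and hence the quenched LDP with rate $\Lambda-h_\rho(F)$ on $\I$, holds in each of the following cases:
\begin{enumerate}
\item[(i)] no exponent is zero;
\item[(ii)] a random walk on $\Gamma\le GL_d(\Z)$, $d\ge2$, where $\Gamma$ is strongly irreducible, that is, it preserves no finite union of proper nonzero subspaces of $\mathbb R^d$;
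\item[(iii)] a random walk on $\Gamma\le SL_2(\Z)$, where $\Gamma$ contains a hyperbolic matrix.
\end{enumerate}
For a random walk on any other subgroup of $SL_2(\Z)$, with $b_\omega=0$, this LDP fails.
\end{theorem}

Symmetric walks never have almost-sure fiber specification, because arbitrarily long products equal the identity. Case (ii) allows zero exponents. Other limit theorems for random toral automorphisms are in \cite{ALS,CLR}. Step 2 below is a random counterpart of Marcus's weak specification theorem \cite{Ma}.

\begin{proof}
\emph{Step 1: the energy.} Let $A^j_\omega$ be the linear part of $F^j_\omega$. Every Bowen ball is a translate of $B_n=\{x:d_M(A^j_\omega x,0)<\eps,\ 0\le j<n\}$; assume $\eps<1/2$. For each $\eta>0$, this set contains a box along an Oseledets basis with sides $c(\omega,\eta,\eps)e^{-n(\chi_i^++\eta)}$. This gives \eqref{low}.

For $x\in B_n$, let $w_j$ be the lift of $A^j_\omega x$ with $|w_j|<\eps$. The integer vector $w_{j+1}-A_{\theta^j\omega}w_j$ has at most $(1+2\eps(1+\|A_{\theta^j\omega}\|))^d$ possible values. If two points give the same integer vectors, their initial lifts differ by some $w$ with $|w|<2\eps$ and $|A^{n-1}_\omega w|<2\eps$. By the singular value decomposition, these $w$ fill a volume of at most $e^{-n\Lambda+o(n)}$. Birkhoff's theorem now gives
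\[
\limsup_n\tfrac1n\log\nu_\omega(B_n)\le-\Lambda+d\int\log\bigl(1+2\eps(1+\|A_\omega\|)\bigr)\,d\P,
\]
and \eqref{up} follows by dominated convergence.

\emph{Step 2: a criterion for gluing.} Put $A_{i\to j}=A^j_\omega(A^i_\omega)^{-1}$ and $\chi=\min_i|\chi_i|$. Let $\Pi^+_i$ be the Oseledets projection at $\theta^i\omega$ onto the space of positive exponents, and let $\Pi_i^-=\mathrm{id}-\Pi_i^+$. The constants in the Oseledets theorem are tempered \cite[Section 4.3]{Ar}. So for every $\eta>0$, almost surely for large $n$,
\begin{equation}\label{ose}
\|A_{j\to i}\Pi_j^+\|,\ \|A_{i\to j}\Pi_i^-\|\le e^{\eta n-\chi(j-i)}\qquad(0\le i\le j\le n).
\end{equation}
Fix $0<s<t<1$ and put $a=\lfloor sn\rfloor$, $a'=\lfloor tn\rfloor$. Suppose that for some $c>0$, almost surely for large $n$,
\begin{equation}\label{dio}
\max\{|q|,|A_{a\to a'}^{\mathsf T}q|\}\ge e^{cn}\qquad\text{for all }q\in\Z^d\setminus\{0\}.
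\end{equation}
Take $\eta<c/2$ and $r=\frac12\eps e^{-\eta n}$, and consider the convex body
\[
Q=\{A_{a\to a'}w^++w^-:\ w^+\in\operatorname{Im}\Pi_a^+,\ w^-\in\operatorname{Im}\Pi_{a'}^-,\ |w^\pm|\le r\}.
\]
By \eqref{ose}, $Q$ contains the ball of radius $re^{-\eta n}$ about $0$ and the image of that ball under $A_{a\to a'}$. Hence every nonzero integer linear form oscillates on $Q$ by at least $re^{(c-\eta)n}$, which tends to infinity. Khinchin's flatness theorem \cite[Section VII.8]{Ba} says that on a convex body without integer points, some such form oscillates by at most a constant depending on $d$. So for large $n$, $Q$ projects onto the torus.

Given $x,x'$, write $F^{a'}_\omega x'-F^{a'}_\omega x=A_{a\to a'}w^++w^-$ modulo $\Z^d$, with $w^\pm$ as above. Put $y=x+A_{a\to0}w^+$. Then
\[
F^j_\omega y-F^j_\omega x=A_{a\to j}w^+\quad(j\le a),\qquad
F^j_\omega y-F^j_\omega x'=-A_{a'\to j}w^-\quad(a'\le j\le n).
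\]
These vectors have norm less than $\eps$. Thus Proposition \ref{glue} applies once \eqref{dio} is known for all $s,t$.

\emph{Step 3: case (i).} Let $m=\lfloor(a+a')/2\rfloor$. The vector $q'=A_{m\to a'}^{\mathsf T}q$ is a nonzero integer vector, and
\[
\langle q',w\rangle=\langle q,A_{m\to a'}\Pi^-_mw\rangle+\langle A_{a\to a'}^{\mathsf T}q,A_{m\to a}\Pi_m^+w\rangle .
\]
Take $w=q'/|q'|$, so that the left side is at least $1$. Then \eqref{ose} gives \eqref{dio} for any $0<c<\chi(t-s)/2$.

\emph{Step 4: case (ii).} Let $D_l$ be a product of $l$ independent transposed steps. The transposed group is strongly irreducible, hence infinite and unbounded. By Furstenberg's theory \cite[Part A, Chapter III]{BL}, $\frac1l\mathbb E\log|D_lv|$ converges to a positive limit, uniformly over unit vectors $v$. As in \cite{EM}, fix $l_0$ with $\mathbb E\log|D_{l_0}v|\ge1$ for all such $v$. Taylor expansion gives $\sup_v\mathbb E|D_{l_0}v|^{-p}<1$ for small $p>0$. By iteration there are $C,c_0>0$ with $\mathbb E|D_lq|^{-p}\le Ce^{-c_0l}$ whenever $|q|\ge1$. So \eqref{dio} fails with probability at most $C(3e^{cn})^de^{pcn-c_0(a'-a)}$. For small $c$ this is summable, and Borel--Cantelli applies.

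\emph{Step 5: dimension two.} Let $A\in\Gamma$ be hyperbolic. If $\Gamma$ is not strongly irreducible, it is elementary, and $\langle A\rangle$ has finite index in it. Write $A^j_\omega=R_jA^{m_j}$, with $R_j$ in a fixed finite set.

The sequence $\ell_n=\max_{\gamma\in\Gamma}\#\{j<n:A^j_\omega=\gamma\}$ is subadditive, and
\[
\mathbb E\ell_n^2\le\sum_{i,j<n}\P\{A_\omega^{|i-j|}=\mathrm{id}\}=o(n^2).
\]
The last estimate is the mean ergodic theorem for the transition operator on $\ell^2(\Gamma)$, which fixes no nonzero vector because $\Gamma$ is infinite. Kingman's theorem gives $\ell_n=o(n)$ almost surely. We can therefore choose $k$ intervals of integers, separated by any fixed gap, each containing $m_j$ for $n/k+o(n)$ values of $j<n$. The map $A$ has the specification property \cite{Bo}, so some $A$-orbit follows that of $x_i$ on the $i$th interval, for each $i$. Its initial point is the required shared point.

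Finally, a subgroup without hyperbolic elements is finite or fixes a rational line. Its transpose then has a finite orbit $O\subset\Z^2\setminus\{0\}$. The nonconstant function $\sum_{q\in O}\cos2\pi\langle q,x\rangle$ is constant along orbits. So the product of $\P$ and Lebesgue measure is not realized, and the lower bound fails.
\end{proof}

\subsection{Two counterexamples}
In both examples $\Omega$ is a point and $F$ is the shift.

\begin{example}[Topological mixing is not enough]
Let $L_k=2^{4^k}$. Let $M\subset\{0,1,2,3\}^\Z$ consist of the sequences in which every finite maximal run of a nonzero symbol has length in $\{L_k\}$, and every word of length $n$ has at most $\sqrt n$ changes of symbol. This subshift is mixing. To join two words, prolong their outer runs to infinity, prolong their inner runs (if finite) to a large length $L_k$, and insert any sufficiently long run of zeros.

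There are $e^{o(n)}$ words of length $n$. Let $\nu_n$ be uniform on a set with one point in each cylinder on $[-n,n]$, and let $\nu$ be proportional to $\sum_nn^{-2}\nu_n$. Then $T=0$ is a common energy function.

For $n=3L_k$, each of the symbols $1,2,3$ has frequency $1/3$ with probability $e^{-o(n)}$. For $n=L_k^3$, the interior nonzero runs of a word have total length at most $n^{5/6}$, so the three frequencies cannot all exceed $1/4$ when $k$ is large. Hence no LDP holds, with any rate function.
\end{example}

\begin{example}[The noise cannot be omitted]
Let $\mathcal W$ be the set of suffixes of the words $w_m^m\cdots w_2^2w_1$, where $w_i\in\{1,2\}^i$. It has $e^{O(l^{2/3})}$ words of length $l$. Let $M=\{1,2\}^{\mathbb N}\cup\{w0^\infty:w\in\mathcal W\}$, and let $\nu$ be proportional to $\mu_0+\sum_{w\in\mathcal W}2^{-|w|}\delta_{w0^\infty}$, where $\mu_0$ is the fair Bernoulli measure. Then $T=(\log2)1_{\{x_0\ne0\}}$ is a common energy function.

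Every invariant measure has the form $t\mu+(1-t)\delta_{0^\infty}$, with $\mu$ on $\{1,2\}^{\mathbb N}$. It is realized: take the $w_i$ to be prefixes of a $\mu$-generic sequence, and $|w|=\lfloor tn\rfloor$. However, the frequency of $0$ lies in $(1/4,3/4)$ with exponentially small probability, although $I_T(\frac12\mu_0+\frac12\delta_{0^\infty})=0$.
\end{example}

\section{Preliminaries}\label{S3}

\subsection{Narrow topologies}
\begin{lemma}\label{top}
Let $\Phi\subset L^1(\Omega,C(M))$ be countable. There is a finer Polish topology on $\Omega$, with the same Borel sets, for which $\Theta$ and all $\phi\in\Phi$ are continuous. For any such topology:
\begin{enumerate}
\item[(i)] $\I$ is compact, and the old and new narrow topologies agree on it;
\item[(ii)] for almost every $\omega$, every sequence $\E_{n_i}(\omega,x_i)$ with $n_i\to\infty$ has a subsequence that converges in the new topology to a point of $\I$.
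\end{enumerate}
\end{lemma}

\begin{proof}
A Borel map from a Polish space to a second countable space is continuous for some finer Polish topology with the same Borel sets, and countably many such topologies generate another one \cite[13.11 and 13.3]{Ke}. Choose $\tau_0$ making $F$ and all maps $\omega\mapsto\phi(\omega,\cdot)\in C(M)$ continuous. Choose $\tau_{i+1}\supset\tau_i$ making $\theta:(\Omega,\tau_{i+1})\to(\Omega,\tau_i)$ continuous. The $\tau_i$ generate the required topology.

The set $\I$ is then closed and tight, hence compact, and (i) follows. For almost every $\omega$, the measures $\frac1n\sum_{j<n}\delta_{\theta^j\omega}$ converge to $\P$ and so form a tight family. Since $M$ is compact, the measures $\E_n(\omega,x)$ are tight too. Their limits have marginal $\P$, and are invariant because $\Theta$ is continuous.
\end{proof}

Let $\omega$ be as in (ii), and let $U$ be a new neighborhood of $\rho\in\I$. By (ii) there is an old neighborhood $G$ of $\rho$ such that, for large $n$, $\E_n(\omega,x)\in G$ implies $\E_n(\omega,x)\in U$. Hence realization and the lower bound with $I_T$ have the same meaning in both topologies. This also applies over $\Omega_N$. The upper bound in the new topology implies the old one.

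\emph{From now on we use the new topology}, with $\Phi$ containing the sequences that approximate $T$.

\subsection{Energy functions}
For $\phi\in\Phi$ and $R\in\mathbb N$, let $\phi_R\in C_b(Z)$ be the truncation of $\phi$ at $\pm R$. Put $r_{\phi,R}(\omega)=(\|\phi(\omega,\cdot)\|_\infty-R)^+$, so that $|\phi-\phi_R|\le r_{\phi,R}$. Fix an invariant set $\Omega_0$ of full measure on which the following hold: Lemma \ref{top}(ii), the defining properties of $T$, and Birkhoff's theorem for all $r_{\phi,R}$.

\begin{lemma}\label{energy}
Let $g$ be dominated and, over $\Omega_0$, a decreasing limit of functions in $\Phi$. Then $\rho\mapsto\rho(g)$ is upper semicontinuous on $\I$. For $\eta>0$, each $\rho\in\I$ has a neighborhood $U$ such that, for $\omega\in\Omega_0$ and $n\ge n_0(\omega)$,
\[
\E_n(\omega,x)\in U\ \Longrightarrow\ S_ng(\omega,x)\le n(\rho(g)+\eta).
\]
The symmetric statements hold for increasing limits.
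\end{lemma}

\begin{proof}
For $\phi$ in the approximating sequence we have $g\le\phi_R+r_{\phi,R}$. By dominated convergence, $\rho(g)=\inf_{\phi,R}(\rho(\phi_R)+\P(r_{\phi,R}))$, which gives semicontinuity. Choose $\phi,R$ for which this sum is less than $\rho(g)+\eta/2$, and take $U=\{\sigma:\sigma(\phi_R)<\rho(\phi_R)+\eta/2\}$.
\end{proof}

\subsection{Fiber entropy}
For a finite Borel partition $\cP$ of $M$, let $\xi_j(\omega,x)$ be the atom containing $F^j_\omega x$. We call $\xi_0^{n-1}=(\xi_0,\dots,\xi_{n-1})$ the \emph{$n$-name}. For $\rho\in\I$,
\[
h_\rho(F,\cP)=\lim_n\tfrac1nH_\rho(\xi_0^{n-1}\mid\omega)=H_\rho(\xi_0\mid\omega,\xi_1,\xi_2,\dots),\qquad h_\rho(F)=\sup_\cP h_\rho(F,\cP).
\]
We use the following standard facts; see \cite[Section 1.1]{KL} and \cite[Section 3]{DZ}. The supremum is the limit along any refining sequence of partitions with diameters tending to $0$. The map $\rho\mapsto h_\rho(F)$ is affine. Almost all ergodic components $\mu$ of $\rho$ lie in $\I$, and $h_\rho(F,\cP)$ is the average of $h_\mu(F,\cP)$.

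Call $\cP$ \emph{$\rho$-regular} if $\rho(\Omega\times\partial P)=0$ for all $P\in\cP$. Any countable family of measures has common regular partitions of arbitrarily small diameter.

\begin{lemma}\label{count}
Let $\rho\in\I$, let $\cP$ be $\rho$-regular, and let $\eta>0$. Put $h=h_\rho(F,\cP)$. There are a neighborhood $U$ of $\rho$ and an integer $n_0$ such that:
\begin{enumerate}
\item[(i)] for every $\omega\in\Omega$ and $n\ge n_0$, the points $x$ with $\E_n(\omega,x)\in U$ have at most $e^{n(h+\eta)}$ different $n$-names;
\item[(ii)] $h_\sigma(F,\cP)\le h+\eta$ for all $\sigma\in U\cap\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m$ and a finite partition $\mathcal A$ of $\Omega$ with $\P$-null boundaries such that $H_\rho(\xi_0\mid\mathcal A,\xi_1^m)<h+\eta/2$. Mix the conditional law of $\xi_0$ with a small multiple of the uniform law. This gives a strictly positive probability kernel $q$ such that
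\[
\psi=-\log q(\xi_0\mid\mathcal A(\omega),\xi_1^m)\quad\text{satisfies}\quad\rho(\psi)<h+\eta/2.
\]
The function $\psi$ is bounded and $\rho$-almost everywhere continuous. Hence $\sigma(\psi)<h+\eta/2$ on a neighborhood $U$ of $\rho$. For $\sigma\in\I$ we have $h_\sigma(F,\cP)\le H_\sigma(\xi_0\mid\mathcal A,\xi_1^m)\le\sigma(\psi)$, which gives (ii).

For (i), give each word $a\in\cP^{n+m}$ the weight $\prod_{j<n}q(a_j\mid\mathcal A(\theta^j\omega),a_{j+1}^{j+m})$. Summing over $a_0$, then $a_1$, and so on, we see that the total weight is $(\#\cP)^m$. If $\E_n(\omega,x)\in U$, the $(n+m)$-name of $x$ has weight $e^{-S_n\psi(\omega,x)}>e^{-n(h+\eta/2)}$. So there are at most $(\#\cP)^me^{n(h+\eta/2)}$ such names.
\end{proof}

\subsection{Measure approximation}
\begin{lemma}\label{approx}
Let $\rho\in\I$, let $\cP$ be a finite partition, and let $T$ be dominated. There are ergodic $\mu_1,\mu_2,\ldots\in\I$ with
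\[
\frac1k\sum_{i=1}^k\mu_i\to\rho,\qquad
\frac1k\sum_{i=1}^k\bigl(\mu_i(T)-h_{\mu_i}(F,\cP)\bigr)\to\rho(T)-h_\rho(F,\cP).
\]
\end{lemma}

\begin{proof}
Sample the $\mu_i$ independently from the ergodic decomposition of $\rho$. Apply the strong law of large numbers to the second expression and to a countable convergence-determining family in $C_b(Z)$.
\end{proof}

\section{Proof of the large deviation upper bound}\label{S4}

Let $T$ be an upper energy function, $\omega\in\Omega_0$ and $\eta>0$. By \eqref{up} there is $\eps>0$ with
\begin{equation}\label{small}
\nu_\omega(B_\omega(x,n,\eps))\le e^{-S_nT(\omega,x)+\eta n}\qquad\text{for all large $n$ and all $x$.}
\end{equation}
Let $\rho\in\I$, and let $\cP$ be $\rho$-regular with diameter less than $\eps$. Let $U$ be an open neighborhood of $\rho$ to which Lemmas \ref{energy} and \ref{count} both apply. The points with the same $n$-name as $x$ lie in $B_\omega(x,n,\eps)$. If $\E_n(\omega,x)\in U$ and $n$ is large, this ball has mass at most $e^{-n(\rho(T)-2\eta)}$. Summing over names gives, for large $n$,
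\begin{equation}\label{local}
\nu_\omega\{x:\E_n(\omega,x)\in U\}\le e^{n(h_\rho(F,\cP)-\rho(T)+3\eta)}\le e^{-n(I_T(\rho)-3\eta)}.
\end{equation}
The partition is fixed before the neighborhood is chosen, which is why semicontinuity of $h_\rho(F)$ is not needed.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $K$ be closed. Cover the compact set $K\cap\I$ by finitely many neighborhoods satisfying \eqref{local}, each with $\rho\in K\cap\I$. By Lemma \ref{top}(ii), for large $n$ they contain every $\E_n(\omega,x)$ that lies in $K$. Add the estimates and let $\eta\to0$.
\end{proof}

A \emph{lift} of $\rho\in\I$ is an invariant probability $\rho'$ on some $\Omega_N\times M$ that has marginal $\P\otimes\beta$ on $\Omega_N$ and projects to $\rho$ on $Z$. Its fiber entropy is taken relative to $\Omega_N$, so $h_{\rho'}(F)\le h_\rho(F)$.

Repeat the proof of \eqref{local}, applying Lemma \ref{count} to $\rho'$ and Lemma \ref{energy} to $\rho$. Lemma \ref{count} is uniform in the base point, and the other estimates do not involve the noise. So $\rho'$ has an open neighborhood $U'$ such that, for large $n$,
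\begin{equation}\label{localN}
\sup_{u\in\Sigma_N}\nu_\omega\{x:\E_n(\omega,u,x)\in U'\}\le e^{n(h_{\rho'}(F)-\rho(T)+3\eta)}.
\end{equation}

\section{Proof of the large deviation lower bound}\label{S5}

The next lemma, proved in Section \ref{S6}, couples the noise to an invariant measure so that the two share almost all of its entropy. We write $z=(\omega,x)$.

\begin{lemma}\label{coupling}
Let $\rho\in\I$ and $h<h_\rho(F)$. There are an integer $N$, a lift $\rho'$ of $\rho$, and a continuous probability kernel $q(z,\cdot)$ on $\{0,\dots,N-1\}$, bounded away from $0$, such that
\[
\psi(\omega,u,x)=\log\bigl(Nq(z,u_0)\bigr)\quad\text{satisfies}\quad\rho'(\psi)>h.
\]
If $\rho$ is ergodic, then so is $\rho'$.
\end{lemma}

\begin{proposition}\label{lowerlocal}
Let $T$ be a lower energy function and $\rho\in\I$. Suppose that $\rho$ is ergodic, or that all its lifts are realized. Then, for almost every $\omega$ and every open $G\ni\rho$,
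\[
\liminf_n\tfrac1n\log\nu_\omega\{x:\E_n(\omega,x)\in G\}\ge h_\rho(F)-\rho(T).
\]
\end{proposition}

\begin{proof}
Since $\rho$ has a countable neighborhood base, we may fix $G$. Fix $h<h_\rho(F)$ and $\eta>0$, and shrink $G$ so that Lemma \ref{energy} applies to it. Take $\rho'$ and $\psi$ from Lemma \ref{coupling}. The measure $\rho'$ is realized, by Birkhoff's theorem in the ergodic case and by hypothesis otherwise.

The measures $\sigma$ that project into $G$ and satisfy $\sigma(\psi)>h$ form an open set $G'$. It contains a $d_0$-ball about $\rho'$, of radius $2\eps$ say. Put $Y_n=\{y:\E_n(\omega,y)\in G\}$.

By Fubini's theorem, for almost every $\omega\in\Omega_0$, $\beta$-almost every $u$, and all large $n$, some $x$ satisfies $d_0(\E_n(\omega,u,x),\rho')<\eps$. Every $y\in B_\omega(x,n,\eps)$ then has $\E_n(\omega,u,y)\in G'$. By monotonicity in the radius, the inequality in \eqref{low} holds at each fixed $\eps$. So for large $n$ this ball has mass at least $e^{-n(\rho(T)+2\eta)}$, and
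\[
\int_{Y_n}e^{S_n\psi(\omega,u,y)}\,d\nu_\omega(y)\ge e^{n(h-\rho(T)-2\eta)}.
\]
For all large $n$, this inequality holds on a set of $u$ of measure at least $1/2$. On the other hand, for every $y$,
\[
\int e^{S_n\psi(\omega,u,y)}\,d\beta(u)=\prod_{j<n}\sum_aq(\Theta^j(\omega,y),a)=1.
\]
Integration in $u$ therefore gives $\nu_\omega(Y_n)\ge\frac12e^{n(h-\rho(T)-2\eta)}$. Let $h\to h_\rho(F)$ and $\eta\to0$ along sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take a countable base of $\Pr(Z)$. For each member $G$ that meets $\I$, apply Proposition \ref{lowerlocal} to a sequence in $G\cap\I$ along which $I_T$ tends to $\inf_GI_T$. This gives the lower bound for all members of the base on one set of full measure. Every open set is a union of such members.
\end{proof}

\section{Proofs of the auxiliary lemmas on noise}\label{S6}

We twice use the fact that a Borel map from $Z$ to a finite-dimensional simplex is an $L^1(\rho)$-limit of continuous maps to that simplex.

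\begin{proof}[Proof of Lemma \ref{coupling}]
Choose $\cP$ with $h_\rho(F,\cP)>h$, and order its atoms. Let $p_a(z)=\rho(\xi_0=a\mid\omega,\xi_1,\xi_2,\dots)(z)$. Cut $[0,1)$ into consecutive intervals of lengths $p_a(z)$, and let $\Delta(z)$ be the one with $a=\xi_0(z)$. Then
\[
-\int\log|\Delta|\,d\rho=h_\rho(F,\cP).
\]
Let $(z_j)_{j\in\Z}$ be the natural extension of $\rho$: a stationary sequence with $z_{j+1}=\Theta z_j$, where $z_0=(\omega,x)$ has law $\rho$. Let $(W_j)$ be an independent i.i.d.\ sequence, uniform on $[0,1)$. Put
\[
V_j=\inf\Delta(z_j)+|\Delta(z_j)|W_j,\qquad u_j=\lfloor NV_j\rfloor.
\]
Let $\mathcal G_j$ be generated by $\omega$ and the variables $\xi_0(z_i),W_i$ with $i>j$. Given $\mathcal G_j$, the interval $\Delta(z_j)$ is chosen from a known partition of $[0,1)$ with probability equal to its length, and $V_j$ is uniform in it. So $V_j$ is uniform on $[0,1)$ and independent of $\mathcal G_j$. Both $\omega$ and $(V_i)_{i>j}$ are $\mathcal G_j$-measurable. Hence $(\omega,u)$ has law $\P\otimes\beta$.

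By stationarity, the law $\rho'$ of $(\omega,u,x)$ is a lift of $\rho$. It is a factor of the product of the natural extension with a Bernoulli shift, so it is ergodic when $\rho$ is.

Let $\kappa(z_0,\cdot)$ be the conditional law of $u_0$ given $z_0$. It is carried by at most $N|\Delta(z_0)|+2$ values. Therefore
\[
\int\log(N\kappa(z,u_0))\,d\rho'=\log N-H(u_0\mid z_0)\ge-\int\log\Bigl(|\Delta|+\frac2N\Bigr)d\rho.
\]
By monotone convergence the right side exceeds $h$ for large $N$. Now take $q=(1-t)\tilde\kappa+t/N$, choosing first $t>0$ small and then a continuous kernel $\tilde\kappa$ close to $\kappa$ in $L^1(\rho)$.
\end{proof}

The second lemma is needed for the necessity of (c). We regard a word $v\in\{0,\dots,N-1\}^n$ as a point of $\Sigma_N$ by padding it with zeros.

\begin{lemma}\label{words}
Let $\rho\in\I$ have finite fiber entropy, let $\rho'$ be a lift of $\rho$ over $\Omega_N$, and put $s=\log N+h_{\rho'}(F)-h_\rho(F)$. Let $U'$ be a neighborhood of $\rho'$ and $\eta>0$. There are an open neighborhood $G$ of $\rho$ and an integer $n_0$ such that, whenever $n\ge n_0$ and $\E_n(\omega,x)\in G$,
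\[
\#\{v\in\{0,\dots,N-1\}^n:\E_n(\omega,v,x)\in U'\}\ge e^{n(s-\eta)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an entropy inequality.} Fix $L$ and $\cP$, and let $n$ be a multiple of $L$. Expanding $H_{\rho'}(u_0^{n-1},\xi_0^{n-1}\mid\omega)$ in the two possible orders gives
\[
n\log N+H_{\rho'}(\xi_0^{n-1}\mid\omega,u)\le H_\rho(\xi_0^{n-1}\mid\omega)+\frac nLH_{\rho'}(u_0^{L-1}\mid\omega,\xi_0^{L-1}).
\]
Divide by $n$ and let $n\to\infty$. Then let $\cP$ run through a refining sequence with diameters tending to $0$. We obtain
\begin{equation}\label{HL}
H_{\rho'}(u_0^{L-1}\mid z)\ge Ls.
\end{equation}

\emph{Step 2: the neighborhood.} Bounded Lipschitz functions are uniform limits of continuous functions involving finitely many noise coordinates. So we may assume that
\[
U'=\{\sigma:|\sigma(g)-\rho'(g)|<\alpha\text{ for all }g\in\mathcal H\},
\]
where $\mathcal H$ is a finite set of continuous functions $g(z,u_{-m}^m)$ with $|g|\le1$. Choose $L>2m$ with $(4m+3)/L<\alpha/2$ and $(1+\log N)/L<\eta/2$.

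For a probability kernel $\kappa$ from $Z$ to words of length $L$, put
\[
\Psi_g(z)=\frac1L\sum_w\kappa(z,w)\sum_{j=m}^{L-m-1}g(\Theta^jz,w_{j-m}^{j+m}),\qquad
\Psi_*(z)=\frac1LH(\kappa(z,\cdot)).
\]
If $\kappa$ is the conditional law of $u_0^{L-1}$ given $z$, then $\rho(\Psi_g)=(1-2m/L)\rho'(g)$, and $\rho(\Psi_*)\ge s$ by \eqref{HL}. Fix instead a continuous $\kappa$, so close to this law in $L^1(\rho)$ that $\rho$ belongs to the open set
\[
G=\Bigl\{\sigma:\ \sigma(\Psi_*)>s-\frac1L,\quad|\sigma(\Psi_g)-\rho'(g)|<\frac{2m+1}L\ \ (g\in\mathcal H)\Bigr\}.
\]

\emph{Step 3: a random word.} Let $\E_n(z)\in G$. For $0\le t<\lfloor n/L^2\rfloor$ choose independent uniform offsets $o_t\in\{0,\dots,L-1\}$. Start a block of length $L$ at each time $p=tL^2+o_t+iL$ with $0\le i\le L-2$. Fill these disjoint blocks independently, with laws $\kappa(\Theta^pz,\cdot)$, and put zeros elsewhere. Call the resulting word $v$.

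At most $n/L+L^2$ times $p<n$ can never start a block, and each other time does so with probability exactly $1/L$. Conditioning on the offsets gives
\begin{equation}\label{Hv}
H(v)\ge S_n\Psi_*(z)-(n/L+L^2)\log N\ge n(s-\eta/2)-L^2\log N.
\end{equation}
For all but $(2m+1)n/L+L^2$ times $j<n$, the window $[j-m,j+m]$ lies in one block. Hence
\[
|\mathbb E\,S_ng(\omega,v,x)-S_n\Psi_g(z)|\le(2m+2)n/L+2L^2.
\]
So the mean of $\frac1nS_ng$ is within $\alpha/2+2L^2/n$ of $\rho'(g)$. Terms of $S_ng$ more than $L^2+2m$ apart are independent, so $S_ng$ has variance $O(n)$.

Let $V$ be the set of words to be counted. By Chebyshev's inequality, $v\notin V$ with probability $O(1/n)$, uniformly in $z$. Thus
\[
H(v)\le\log2+\log\#V+O(1/n)\cdot n\log N=\log\#V+O(1).
\]
Comparison with \eqref{Hv} finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4} and the corollary}\label{S7}

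\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the entropy map.} Fix $\eta>0$. For each $\omega\in\Omega_0$, \eqref{small} holds with $\eps=1/m$ for some $m$. So there is one $\eps$ for which \eqref{small} holds on a subset of $\Omega_0$ that is not null.

Let $\mu\in\I$ be ergodic, and let $\cP$ be $\mu$-regular with diameter less than $\eps$. Choose $\omega$ in that subset at which Proposition \ref{lowerlocal} holds for $\mu$. Comparing that proposition with \eqref{local} gives $h_\mu(F)\le h_\mu(F,\cP)+3\eta$.

A $\rho$-regular partition is regular for almost every ergodic component $\mu$ of $\rho$. Average the inequality $h_\mu(F,\mathcal Q)\le h_\mu(F,\cP)+3\eta$ over the components, and take the supremum over partitions $\mathcal Q$. We get
\begin{equation}\label{unif}
h_\rho(F)\le h_\rho(F,\cP)+3\eta
\end{equation}
for every $\rho\in\I$ and every $\rho$-regular $\cP$ of diameter less than $\eps$. In particular $h_\rho(F)<\infty$.

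If $\rho_i\to\rho$ in $\I$, choose such a $\cP$ regular for all these measures. By \eqref{unif} and Lemma \ref{count}(ii), $\limsup_ih_{\rho_i}(F)\le h_\rho(F)+4\eta$. Since $\eta$ is arbitrary, the entropy map is upper semicontinuous.

\emph{Step 2: the rate function.} By Lemma \ref{energy}, $\rho(T)$ is continuous on the compact set $\I$. So $I_T$ has compact sublevel sets. Proposition \ref{lowerlocal} gives $I_T\ge0$ on ergodic measures, and averaging extends this to $\I$. Theorem \ref{T1} with $K=\Pr(Z)$ gives $\inf I_T\le0$.

\emph{Step 3: (a)$\Leftrightarrow$(b).} The function $I_T$ is convex, so (a) implies (b). Suppose that the LDP holds with a convex rate function $J$; in this step we use the original topology. Let $\mu\in\I$ be ergodic. The upper bound with $J$ and Proposition \ref{lowerlocal} give $\inf_KJ\le I_T(\mu)$ for every closed ball $K$ about $\mu$. By lower semicontinuity, $J(\mu)\le I_T(\mu)$. For $\rho\in\I$, convexity and Lemma \ref{approx} now give
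\[
J(\rho)\le\liminf_k\frac1k\sum_{i\le k}J(\mu_i)\le\rho(T)-h_\rho(F,\cP)
\]
for every $\cP$. Thus $J\le I_T$, and the lower bound with $J$ implies that with $I_T$. Theorem \ref{T1} supplies the upper bound.

\emph{Step 4: (a)$\Leftrightarrow$(c).} Theorems \ref{T1} and \ref{T2} show that (c) implies (a). Assume (a), and fix $\omega\in\Omega_0$ at which the lower bound holds. Let $\rho'$ be an invariant measure over $\Omega_N$ with marginal $\P\otimes\beta$. It is a lift of its projection $\rho\in\I$.

Let $r>0$. There is $\gamma>0$ such that, for large $n$ and all $x$,
\begin{equation}\label{ham}
\#\{0\le j<n:u_j\ne u_j'\}\le\gamma n\ \Longrightarrow\ d_0\bigl(\E_n(\omega,u,x),\E_n(\omega,u',x)\bigr)<r.
\end{equation}
Indeed, sequences that agree on a suitable window $[-m,m]$ are $r/2$-close, and the first $n$ shifts of $u$ and $u'$ agree there with at most $(2m+1)\gamma n+2m$ exceptions.

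Put $\eta=\gamma^2/10$. Choose $U'$ as in \eqref{localN}, inside the ball of radius $r$ about $\rho'$, and then $G$ as in Lemma \ref{words}. Let $\mathcal V_n$ be the set of words $v$ of length $n$ such that $\E_n(\omega,v,x)\in U'$ for some $x$. For large $n$, \eqref{localN}, Lemma \ref{words} and the lower bound for $G$ give
\begin{align*}
\#\mathcal V_n\,e^{n(h_{\rho'}(F)-\rho(T)+3\eta)}
&\ge\sum_v\nu_\omega\{x:\E_n(\omega,v,x)\in U'\}\\
&=\int\#\{v:\E_n(\omega,v,x)\in U'\}\,d\nu_\omega(x)\\
&\ge N^ne^{n(h_{\rho'}(F)-h_\rho(F)-\eta)}\,e^{n(h_\rho(F)-\rho(T)-\eta)}.
\end{align*}
Hence $\#\mathcal V_n\ge N^ne^{-5\eta n}$.

Let $D(u)$ be the Hamming distance from $u_0^{n-1}$ to $\mathcal V_n$. By McDiarmid's inequality \cite{Mc}, each of the events $\pm(D-\mathbb ED)\ge t$ has $\beta$-measure at most $e^{-2t^2/n}$. Since $\beta\{D=0\}\ge e^{-5\eta n}=e^{-\gamma^2n/2}$, we get $\mathbb ED\le\gamma n/2$. It follows that $\beta\{D>\gamma n\}\le e^{-\gamma^2n/2}$.

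By Borel--Cantelli and \eqref{ham}, for $\beta$-almost every $u$ and all large $n$,
\[
\min_xd_0(\E_n(\omega,u,x),\rho')<2r.
\]
This minimum is Borel in $(\omega,u)$. Let $r\to0$ along a sequence and apply Fubini's theorem: $\rho'$ is realized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Time-sharing implies realization.} Time-sharing passes to extensions, because invariant measures on $\Omega'\times M^k$ project to invariant measures on $\Omega\times M^k$. So it suffices to treat $\Omega$. The realized measures form a closed set. By Lemma \ref{approx}, we need only realize $\bar\mu=\frac1k\sum_i\mu_i$ with each $\mu_i\in\I$ ergodic.

Since $\theta$ is invertible, the measure $\lambda$ with fibers $\bigotimes_i(\mu_i)_\omega$ is invariant. Hence, for almost every $\omega\in\Omega_0$, there are points $x_i$ with $\E_n(\omega,x_i)\to\mu_i$, and points $y_n$ that are $(\omega,n,\eps_n)$-shared by them, with $\eps_n\to0$. Let $J_{i,n}$ be the corresponding sets of times, and put
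\[
\sigma_{i,n}=\frac1n\sum_{j\in J_{i,n}}\delta_{\Theta^j(\omega,x_i)}\le\E_n(\omega,x_i).
\]
These measures are tight. Every subsequence has a further subsequence along which each $\sigma_{i,n}$ converges to some $\sigma_i\le\mu_i$ of mass $1/k$. Along it, $\E_n(\omega,y_n)\to\sigma=\sum_i\sigma_i$.

By Lemma \ref{top}(ii), $\sigma$ is invariant. As $\sigma\le\sum_i\mu_i$, it is a combination of the distinct $\mu_i$. These are mutually singular, so the coefficient of $\mu$ is $\#\{i:\mu_i=\mu\}/k$. Thus $\sigma=\bar\mu$, and $\E_n(\omega,y_n)\to\bar\mu$.

\emph{Realization implies time-sharing.} The shared points form an open subset of $M$, so their existence is a Borel condition on $(\omega,x_1,\dots,x_k)$. By ergodic decomposition we may therefore assume that $\lambda$ is ergodic. Its natural extension makes $\Omega'=\Omega\times(M^k)^\Z$ an extension of $\Omega$. Write $(x_1,\dots,x_k)$ for the zeroth coordinate of $\omega'\in\Omega'$. The law $\rho_i$ of $(\omega',x_i)$ is invariant, so $\rho=\frac1k\sum_i\rho_i$ is realized.

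For a typical $\omega'$, choose $y_n$ with $\E_n(\omega',y_n)\to\rho$. Given $0<\eps<1$, put
\[
H_i=\{0\le j<n:d_M(F^j_\omega x_i,F^j_\omega y_n)<\eps\}.
\]
For nonempty $S\subset\{1,\dots,k\}$, the open set $\{(\omega',y):\min_{i\in S}d_M(x_i,y)<\eps\}$ has $\rho$-measure at least $\#S/k$. By the Portmanteau theorem, for large $n$ and all $S$,
\[
\#\bigcup_{i\in S}H_i\ge\#S\cdot\lceil(1-\eps)n/k\rceil.
\]
Hall's marriage theorem gives disjoint sets $J_i\subset H_i$ of size $\lceil(1-\eps)n/k\rceil$. So $y_n$ is $(\omega,n,\eps)$-shared.

\emph{The LDP.} A common energy function remains one over every extension, and a noise extension of an extension is again an extension. So realization over all extensions gives the LDP over all extensions, by Theorem \ref{T3}. Conversely, $I_T$ is finite on invariant measures with the given marginal, so the lower bound implies that each of them is realized.
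\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Include $g$ in $\Phi$, so that both halves of Lemma \ref{energy} apply to $g$. Then $\rho(g)$ is continuous on $\I$, and the stated function has compact sublevel sets.

Suppose that $\rho\in\I$ and that $\rho(g)$ lies in an open set $O\subset\mathbb R$. Then $\rho$ has a neighborhood $U$ such that $\E_n(\omega,x)\in U$ implies $\frac1nS_ng(\omega,x)\in O$ for large $n$. This gives the lower bound. For a closed set $K\subset\mathbb R$, choose such a neighborhood with $O=\mathbb R\setminus K$ when $\rho(g)\notin K$, and one satisfying \eqref{local} when $\rho(g)\in K$. Finitely many of these cover $\I$, and we conclude as in the proof of Theorem \ref{T1}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGK} R. Ahlswede, P. G\'acs and J. K\"orner, Bounds on conditional probabilities with applications in multi-user communication, \emph{Z. Wahrsch. Verw. Gebiete} 34 (1976), 157--177.
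\bibitem{Ar} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.
\bibitem{ALS} A. Ayyer, C. Liverani and M. Stenlund, Quenched CLT for random toral automorphism, arXiv:0711.3818.
\bibitem{Ba} A. Barvinok, \emph{A Course in Convexity}, Amer. Math. Soc., 2002.
\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.
\bibitem{Bo} R. Bowen, Periodic points and measures for Axiom A diffeomorphisms, \emph{Trans. Amer. Math. Soc.} 154 (1971), 377--397.
\bibitem{Co} F. Comets, Large deviation estimates for a conditional probability distribution. Applications to random interaction Gibbs measures, \emph{Probab. Theory Related Fields} 80 (1989), 407--432.
\bibitem{CDS} J.-P. Conze, T. Downarowicz and J. Serafin, Correlation of sequences and of measures, generic points for joinings and ergodicity of certain cocycles, arXiv:1503.03286.
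\bibitem{CLR} J.-P. Conze, S. Le Borgne and M. Roger, Central limit theorem for products of toral automorphisms, arXiv:1006.4051.
\bibitem{DZ} A. H. Dooley and G. Zhang, Local entropy theory of a random dynamical system, \emph{Mem. Amer. Math. Soc.} 233 (2015); arXiv:1106.0150.
\bibitem{Do} T. Downarowicz, Lifting generic points II, arXiv:2612.05116.
\bibitem{EM} A. Eskin and G. Margulis, Recurrence properties of random walks on finite volume homogeneous manifolds, in \emph{Random Walks and Geometry}, de Gruyter, 2004, 431--444.
\bibitem{GK} V. M. Gundlach and Y. Kifer, Expansiveness, specification, and equilibrium states for random bundle transformations, \emph{Discrete Contin. Dyn. Syst.} 6 (2000), 89--120.
\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{Ki} Y. Kifer, Large deviations for random expanding maps, in \emph{Lyapunov Exponents}, Lecture Notes in Math. 1486, Springer, 1991, 178--186.
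\bibitem{KL} Y. Kifer and P.-D. Liu, Random dynamics, in \emph{Handbook of Dynamical Systems} 1B, Elsevier, 2006, 379--499.
\bibitem{LS} Z. Li and X. Shi, Entropy density and large deviation principles without upper semi-continuity of entropy, arXiv:2406.01712.
\bibitem{LZZ} X. Liu, X. Zhou and X. Zhou, Quenched large deviation estimates for skew product systems with the almost-sure fiber specification property, arXiv:2611.10350.
\bibitem{Ma} B. Marcus, A note on periodic points for ergodic toral automorphisms, \emph{Monatsh. Math.} 89 (1980), 121--129.
\bibitem{Mc} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989, 148--188.
\bibitem{PS05} C.-E. Pfister and W. G. Sullivan, Large deviations estimates for dynamical systems without the specification property. Applications to the $\beta$-shifts, \emph{Nonlinearity} 18 (2005), 237--261.
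\bibitem{PS07} C.-E. Pfister and W. G. Sullivan, On the topological entropy of saturated sets, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 929--956.
\bibitem{PS18} C.-E. Pfister and W. G. Sullivan, Weak Gibbs measures and large deviations, \emph{Nonlinearity} 31 (2018), 49--53.
\bibitem{Ro} M. Rosenblatt, Remarks on a multivariate transformation, \emph{Ann. Math. Statist.} 23 (1952), 470--472.
\bibitem{Va} P. Varandas, Non-uniform specification and large deviations for weak Gibbs measures, arXiv:0906.3350.
\bibitem{Yo} L.-S. Young, Some large deviation results for dynamical systems, \emph{Trans. Amer. Math. Soc.} 318 (1990), 525--543.
\end{thebibliography}
\end{document}
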